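\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{fact}[equation]{Fact}
\newtheorem{exmp}[equation]{Example}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DAlg}{DAlg}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sh}{sh}
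\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\BGm}{\mathbf{B}\mathbb{G}_{\mathrm m}}
\newcommand{\BGmK}{\mathbf{B}\mathbb{G}_{\mathrm m,K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Tannaka duality without $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric monoidal functors out of the category of quasi-coherent complexes on a geometric stack, with no condition on $t$-structures. The general forms of Tannaka duality all require such a functor to preserve connective objects, and Mundinger and Sahai asked whether this is redundant in derived algebraic geometry. We answer the question over noetherian test rings, for a class of stacks that contains all quasi-compact algebraic stacks with affine diagonal and bounded structure sheaf. For affine quotient stacks we answer it over arbitrary test rings. The only obstruction is a cocharacter of a stabilizer group, which we attach to every tensor functor with values in a field. For functors compatible with derived symmetric powers it vanishes in positive characteristic. So connectivity is automatic over $\FF_p$, and over rings of finite type over $\ZZ$. In spectral geometry, connectivity is automatic exactly when the stabilizers have no nontrivial cocharacters. Finally, for stacks of finite type over an algebraically closed field of characteristic zero, we classify all fiber functors on the derived category.
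\end{abstract}

\maketitle
\tableofcontents

{\renewcommand{\thesubsection}{I.\arabic{subsection}}
\section*{Introduction}

This paper concerns the reconstruction of morphisms of stacks from their pullback functors. Our goal is to determine how much of this reconstruction depends on $t$-structures.

Let us first describe the setting. A stack $X$ is \emph{geometric} if it has affine diagonal and a faithfully flat cover by an affine scheme. By a \emph{tensor functor} we mean a colimit-preserving symmetric monoidal functor. Pullback defines a map
\begin{equation}\label{eq:tannaka}\tag{$\ast$}
\Map(Y,X)\longrightarrow\Map^{\otimes}(\QCoh(X),\QCoh(Y))
\end{equation}
to the space of tensor functors between the stable categories of quasi-coherent complexes. When $X$ is affine, \eqref{eq:tannaka} is an equivalence in spectral algebraic geometry. For a general geometric stack its image consists of the functors that preserve connective objects. Thus the $t$-structure enters as an additional datum. We shall describe the functors that violate it, and show that in derived algebraic geometry they arise only from characteristic zero.

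We review the known forms of the duality in Section \ref{sec:history}. Our theorems are stated in Section \ref{sec:results}.

\subsection{Tannaka duality}\label{sec:history}
Lurie proved that \eqref{eq:tannaka} is fully faithful, and that its image consists of the \emph{tame} functors, that is, those preserving both connective and flat objects \cite{DAG8}. Variants with different hypotheses are due to Bhatt and Halpern-Leistner \cite{BHL} and, for abelian categories, to Hall and Rydh \cite{HR}. Stefanich showed that a tensor functor preserving connective objects is automatically tame \cite{Ste}.

The condition on connective objects is of a different nature. It can be dropped for algebraic spaces, by a theorem of Bhatt \cite{Bha}; see also \cite{FI} for certain Deligne--Mumford stacks. It is well known that it cannot be dropped for $\BGm$. Indeed, the \emph{shearing} functor, which places the weight $n$ part of a representation in degree $2n$, is a tensor functor.

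In derived algebraic geometry, which is built from animated rings, $\QCoh(X)$ has more structure: it carries the monad $\LSym$ of derived symmetric powers. Nuiten and To\"en formalized this with the notion of $\Theta$-category \cite{NT}, and Mundinger and Sahai proved reconstruction theorems for derived stacks in terms of $\LSym$ \cite{MS}. The latter authors ask whether the hypothesis of preserving connective objects is redundant for derived geometric stacks.

\subsection{Main results}\label{sec:results}
We work with \emph{admissible} geometric stacks (Definition \ref{def:admissible}). These include:
\begin{itemize}
\item the geometric stacks with bounded structure sheaf which are algebraic or noetherian;
\item the \emph{Adams stacks}, such as $[\Spec A/\mathrm{GL}_n]$ for any animated ring $A$ with an action of $\mathrm{GL}_n$.
\end{itemize}
Section \ref{sec:setup} collects preliminary material. In Section \ref{sec:graded} we construct the invariant on which everything rests.

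\begin{mainthm}[Theorem \ref{thm:field}]\label{A}
Let $X$ be an admissible stack, let $K$ be a field, and let $F\colon\QCoh(X)\to\Mod_K$ be a tensor functor. Then $F$ determines a point $x_F\in X(K)$ and a cocharacter $\lambda_F\colon\Gm\to\Aut(x_F)$. For every flat sheaf $M$, the graded vector space $\pi_*F(M)$ is $x_F^*M$ with the grading given by $\lambda_F$. The functor $F$ preserves connective objects if and only if $\lambda_F$ is trivial, and in that case $F\simeq x_F^*$.
\end{mainthm}

This extends the classical correspondence between gradings of a fiber functor and cocharacters \cite{Saa}. The main point is to show that $F$ cannot annihilate the algebra of functions on an atlas. We then prove that over a noetherian ring it suffices to test connectivity at the closed points. This settles the problem in the spectral setting.

\begin{mainthm}[Theorem \ref{thm:criterion} and Corollary \ref{cor:spectral}]\label{B}
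For an admissible spectral stack $X$, the following are equivalent.
\begin{enumerate}
\item The map \eqref{eq:tannaka} is an equivalence for every locally noetherian $Y$.
\item No field-valued point $x$ of $X$ admits a nontrivial homomorphism $\Gm\to\Aut(x)$.
\end{enumerate}
\end{mainthm}

In Section \ref{sec:derived} we turn to derived stacks. The next theorem is our main result. Its first part puts no restriction on the stabilizers.

\begin{mainthm}[Theorem \ref{thm:derived}]\label{C}
Let $X$ be an admissible derived stack.
\begin{enumerate}
\item Let $R$ be a noetherian animated ring whose maximal ideals have positive residue characteristic. Then every $\Theta$-functor $\QCoh(X)\to\Mod_R$ preserves connective and flat objects, and its underlying tensor functor is the pullback along a morphism $\Spec R\to X$.
\item The same conclusion holds for all noetherian $R$ if and only if no point of $X$ with values in a field of characteristic zero has a nontrivial cocharacter.
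\end{enumerate}
\end{mainthm}

Part (1) applies to noetherian $\FF_p$-algebras, to noetherian local rings of mixed characteristic, and to rings of finite type over $\ZZ$. For Adams stacks, Theorems \ref{B} and \ref{C} hold with no noetherian hypothesis.

In characteristic zero the exotic functors do exist, and we classify them.

\begin{mainthm}[Theorem \ref{thm:classification}]\label{D}
Let $K$ be an algebraically closed field of characteristic zero, and let $X$ be a classical algebraic stack of finite type over $K$ with affine diagonal. Then every $K$-linear tensor functor $\QCoh(X)\to\Mod_K$ is equivalent to pullback along a morphism $\BGmK\to X$ followed by shearing. This morphism is unique up to isomorphism.
\end{mainthm}

\subsection{Future directions}
Our results do not cover every geometric stack or every test ring. Two cases are left open.

\begin{question}
Does Theorem \ref{A} hold for geometric stacks that are not admissible?
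\end{question}

Admissibility enters Theorems \ref{A}--\ref{C} only through Proposition \ref{prop:key}, so it would suffice to extend that statement.

\begin{question}
Can the noetherian hypothesis on the test ring be removed for stacks that are not Adams?
\end{question}

We use it only in the completion argument of Lemma \ref{lem:completion}.
}

\subsection*{Notations and conventions}
\begin{itemize}
\item We write ``category'' for ``$\infty$-category''. Tensor products are derived, except those of homotopy groups. Gradings are homological.
\item Stacks are fpqc sheaves on connective $\mathbb E_\infty$-rings (the \emph{spectral} setting) or on animated rings (the \emph{derived} setting). Statements that do not specify the setting hold in both.
\item A connective ring $R$ is \emph{noetherian} if $\pi_0R$ is noetherian and each $\pi_jR$ is finitely generated over it. A stack is \emph{locally noetherian} if it has a flat cover by spectra of noetherian rings.
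\item A module $M$ over a connective ring $R$ is \emph{flat} if $\pi_0M$ is flat over $\pi_0R$ and $\pi_*M=\pi_0M\otimes_{\pi_0R}\pi_*R$. A sheaf on a stack is connective, or flat, if its pullback to a flat atlas is.
\item A \emph{derived ring} is a possibly nonconnective algebra over the monad $\LSym$, as in \cite{Rak}. The connective ones are the animated rings.
\end{itemize}

\section{Main setup}\label{sec:setup}

\subsection{Generalities on geometric stacks}
Throughout, $X$ is a geometric stack and $p\colon U=\Spec A\to X$ is a faithfully flat morphism. We write $\Spec A^\bullet$ for its \v Cech nerve, and we set $\cA\coloneqq p_*\cO_U$. Then $\cA$ is a commutative algebra in $\QCoh(X)$, both $\cA$ and the cofiber of $\cO_X\to\cA$ are flat, and $A^n=\Gamma(X,\cA^{\otimes(n+1)})$.

If $X$ is derived, the $\mathbb E_\infty$-rings underlying $A^\bullet$ present a spectral geometric stack. It has the same category $\QCoh(X)$, and the same points with values in discrete rings.

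Let $R$ be an $\mathbb E_\infty$-ring, let $F\colon\QCoh(X)\to\Mod_R$ be a tensor functor, and put $B\coloneqq F(\cA)$. Since $p$ is affine, $\Mod_{\cA}(\QCoh(X))\simeq\Mod_A$. So $F$ induces a tensor functor $\Mod_A\to\Mod_B$. Such a functor is base change along the map $A\to B$ that it induces on endomorphisms of the unit \cite[\S4.8.5]{HA}. We obtain a natural symmetric monoidal equivalence
\begin{equation}\label{eq:basechange}
B\otimes_RF(M)\simeq B\otimes_Ap^*M,\qquad M\in\QCoh(X).
\end{equation}
Applying $F$ to the tensor powers of $\cA$ also gives a map of cosimplicial $\mathbb E_\infty$-rings
\begin{equation}\label{eq:cosimplicial}
A^\bullet\longrightarrow B^{\otimes_R(\bullet+1)}.
\end{equation}
By \eqref{eq:basechange}, this map is cocartesian.

\begin{lemma}\label{lem:tame}
Suppose that $R$ is connective, and that there is a map of $R$-algebras $F(\cA)\to C$ with $C$ faithfully flat over $R$. Then $F$ is tame.
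\end{lemma}
\begin{proof}
By \eqref{eq:basechange} we have $C\otimes_RF(M)\simeq C\otimes_Ap^*M$. This $C$-module is connective, or flat, whenever $M$ is. Both properties descend along $R\to C$.
\end{proof}

\begin{fact}[{\cite[\S3.4]{DAG8}}]\label{fact:lurie}
For a spectral geometric stack $X$, the map \eqref{eq:tannaka} is an equivalence onto the space of tame tensor functors.
\end{fact}

\begin{defn}\label{def:admissible}
The stack $X$ is \emph{admissible} if, for some choice of $p$, one of the following holds.
\begin{enumerate}
\item[(a)] We have $\pi_j\cO_X=0$ for $j\gg0$, and $\pi_0\cA$ is a filtered colimit of finitely presented discrete sheaves.
\item[(b)] The unit $\cO_X\to\cA$ is a filtered colimit of maps $\cO_X\to V_i$, where the $V_i$ are vector bundles of finite rank.
\end{enumerate}
In case (b) we say that $X$ is an \emph{Adams stack}.
\end{defn}

\begin{exmp}
Every quasi-coherent sheaf on a classical quasi-compact and quasi-separated algebraic stack is a filtered colimit of finitely presented ones \cite{Ryd}. The same holds on a classical geometric stack with $A$ noetherian. Indeed, a sheaf $M$ is the union of the coherent subsheaves $M\cap p_*N$, where $N$ runs over the finitely generated submodules of $p^*M$. So in these two cases, condition (a) only asks that $\cO_X$ be bounded.

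Condition (b) is inherited along affine morphisms. It holds for $\mathbf B\mathrm{GL}_n$ over $\ZZ$, and for $\mathbf BG$ when $G$ is any affine group scheme over a field, because the regular representation is a union of representations that are free of finite rank.
\end{exmp}

\subsection{Graded points and shearing}
Let $K$ be a field. Following \cite{HL}, a \emph{graded point} of $X$ is a morphism $\xi\colon\BGmK\to X$. This is the same as a pair $(x,\mu)$, where $x\in X(K)$ and $\mu\colon\Gm\to\Aut(x)$ is a homomorphism. We write cocharacters additively.

\begin{construction}\label{con:shear}
Consider the commutative dg algebra $K[\beta^{\pm1}]$ with zero differential, where $\beta$ has degree $2$ and weight $-1$. It is a commutative algebra in $\QCoh(\BGmK)$, and taking the weight zero part identifies its category of modules with $\Mod_K$. Base change to it is therefore a tensor functor
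\[
\sh\colon\QCoh(\BGmK)\longrightarrow\Mod_K,\qquad (M_n)_{n\in\ZZ}\mapsto\bigoplus_{n}M_n[2n].
\]
For a graded point $\xi=(x,\mu)$ of $X$, we set $F_{x,\mu}\coloneqq\sh\circ\,\xi^*$.
\end{construction}

\section{Tensor functors and graded points}\label{sec:graded}

\subsection{Tensor functors with values in a field}
The equivalence \eqref{eq:basechange} carries no information if $F(\cA)$ vanishes. The following proposition rules this out.

\begin{proposition}\label{prop:key}
Let $X$ be admissible, let $R$ be a nonzero and possibly nonconnective $\mathbb E_\infty$-ring, and let $F\colon\QCoh(X)\to\Mod_R$ be a tensor functor. Then $F(\cA)\neq0$.
\end{proposition}

We postpone the proof to Section \ref{sec:key}, and first explain how the proposition is used.

\begin{construction}\label{con:point}
Let $X$ be admissible, let $K$ be a field, and let $F\colon\QCoh(X)\to\Mod_K$ be a tensor functor. Then $H\coloneqq\pi_*F(\cA)$ is a nonzero graded-commutative $K$-algebra. Taking homotopy groups in \eqref{eq:cosimplicial} gives a cosimplicial map
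\begin{equation}\label{eq:pi}
\pi_0A^\bullet\longrightarrow H^{\otimes_K(\bullet+1)},
\end{equation}
which lands in total degree zero. Each vertex map $A\to A^n$ is flat. Hence \eqref{eq:pi} is again cocartesian:
\[
H^{\otimes_K(n+1)}\cong H\otimes_{\pi_0A}\pi_0A^n .
\]

We claim that $H$ is commutative in the ungraded sense. This is clear in characteristic $2$. Otherwise the odd elements square to zero, so the quotient $\overline H$ of $H$ by the ideal they generate is nonzero. The algebra $\overline H\otimes_KH\cong\overline H\otimes_{\pi_0A}\pi_0A^1$ lies in even degrees, and therefore so does $H$.

The grading makes $\Gm$ act on the affine scheme $\Spec H$, and $[\Spec H/\Gm]\to\BGmK$ is a faithfully flat cover. By \eqref{eq:pi}, its \v Cech nerve has a cartesian map to $\Spec A^\bullet$. By descent we obtain a graded point
\[
\xi_F=(x_F,\lambda_F)\colon\BGmK\longrightarrow X,\qquad\text{with}\quad U\times_X\BGmK\simeq[\Spec H/\Gm].
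\]
\end{construction}

\begin{theorem}\label{thm:field}
In the situation of Construction \ref{con:point}, there is a natural symmetric monoidal isomorphism of graded vector spaces $\pi_*F(M)\cong\xi_F^*M$ for flat sheaves $M$. Moreover, the following are equivalent.
\begin{enumerate}
\item The cocharacter $\lambda_F$ is trivial.
\item The functor $F$ is tame, and $F\simeq x_F^*$.
\item The functor $F$ preserves connective objects.
\item Every homogeneous element of $\pi_*F(\cA)$ of negative degree is nilpotent.
\item Every homogeneous element of $\pi_*F(\cA)$ of positive degree is nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
If $M$ is flat, \eqref{eq:basechange} gives
\[
H\otimes_K\pi_*F(M)\cong H\otimes_{\pi_0A}\pi_0p^*M .
\]
There are compatible isomorphisms in every cosimplicial degree, obtained by replacing $\cA$ with its tensor powers. They identify the descent datum of $\pi_*F(M)$ with that of $\xi_F^*M$. This proves the first assertion.

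Assume (1). Then $H=\xi_F^*\cA$ lies in degree zero, so $F(\cA)$ is faithfully flat over $K$. By Lemma \ref{lem:tame} and Fact \ref{fact:lurie}, we have $F\simeq y^*$ for some $y\in X(K)$. Construction \ref{con:point} applied to $y^*$ returns $y$, so (2) holds. Clearly (2) implies (3) and (5), and (3) implies (4).

Finally, assume (4) or (5). The nonzero graded ring $H_{\mathrm{red}}$ then lies in degrees of one sign, so it projects onto its degree zero part. Hence $\Gm$ has a fixed point on $\Spec H$ over some field extension $L$ of $K$. This means that the restriction of $\xi_F$ to $\mathbf B\mathbb G_{\mathrm m,L}$ lifts to the affine scheme $U$. So $\lambda_F$ is trivial over $L$, and therefore over $K$.
\end{proof}

\begin{exmp}\label{ex:shear}
Take $F=F_{x,\mu}$. Then $H$ is the ring of functions on $U\times_X\Spec K$, with its weight $n$ part placed in degree $2n$. Thus $\xi_F=(x,2\mu)$. In particular, $F_{x,\mu}$ preserves connective objects only if $\mu$ is trivial.
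\end{exmp}

\subsection{A criterion for tameness}
We now pass from fields to rings. Some care is needed, because a module whose fibers are all connective need not be connective. For example, all fibers of the $\ZZ$-module $(\mathbb Q/\ZZ)[-1]$ lie in degree zero. We avoid this problem by completing the algebra $F(\cA)$.

\begin{lemma}\label{lem:completion}
Let $R$ be a noetherian local connective $\mathbb E_\infty$-ring with residue field $\kappa$. Let $B$ be a possibly nonconnective $\mathbb E_\infty$-algebra over $R$ such that $B\otimes_R\kappa$ is discrete and nonzero. Then there is a map of $R$-algebras $B\to C$ with $C$ faithfully flat over $R$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_r$ generate the maximal ideal of $\pi_0R$. Let $K_n$ be the tensor product of the cofibers of the maps $f_i^n\colon R\to R$. For an $R$-module $N$, set
\[
\Phi(N)\coloneqq\lim_n\,(B\otimes_RN\otimes_RK_n).
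\]
This is the derived completion of $B\otimes_RN$. The functor $\Phi$ is exact and lax symmetric monoidal.

We first show that $\Phi(N)$ is discrete if $N$ is discrete and finitely generated. By hypothesis and d\'evissage, $B\otimes_R-$ takes discrete modules of finite length to discrete modules. The homotopy groups of $N\otimes_RK_n$ are the Koszul homology groups of $N$ with respect to $f_1^n,\dots,f_r^n$. They have finite length and lie in degrees $0,\dots,r$. Hence
\[
\pi_j(B\otimes_RN\otimes_RK_n)\cong B\otimes_R\pi_j(N\otimes_RK_n).
\]
For $j>0$ these towers are pro-zero, by the Artin--Rees lemma. For $j=0$ the transition maps are surjective. So $\Phi(N)$ is discrete.

Thus $\Phi$ restricts to an exact $\pi_0R$-linear functor on finitely generated $\pi_0R$-modules. Right exactness identifies it with the ordinary tensor product with $C_0\coloneqq\Phi(\pi_0R)$, and left exactness then shows that $C_0$ is flat. It is faithfully flat, because $\Phi(\kappa)=B\otimes_R\kappa$ is nonzero.

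Now put $C\coloneqq\lim_m\Phi(\tau_{\leqslant m}R)$. This is an $\mathbb E_\infty$-algebra under $B$. By the above, $\pi_j\Phi(\tau_{\leqslant m}R)$ is $C_0\otimes_{\pi_0R}\pi_jR$ for $j\leqslant m$, and is zero for $j>m$. Hence $\pi_*C=C_0\otimes_{\pi_0R}\pi_*R$, as required.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be admissible, let $R$ be a connective $\mathbb E_\infty$-ring, and let $F\colon\QCoh(X)\to\Mod_R$ be a tensor functor. Assume that $R$ is noetherian or that $X$ is Adams. For a maximal ideal $\mathfrak m$ of $\pi_0R$, let $\lambda_{\mathfrak m}$ be the cocharacter of $F\otimes_R\kappa(\mathfrak m)$. Then $F$ is tame if and only if every $\lambda_{\mathfrak m}$ is trivial.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{thm:field}. Conversely, suppose that every $\lambda_{\mathfrak m}$ is trivial. Then each $F\otimes_R\kappa(\mathfrak m)$ is the pullback along a point of $X$.

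Suppose first that $R$ is noetherian. Connectivity and flatness can be checked after localizing at maximal ideals, so we may assume that $R$ is local. Then $F(\cA)$ satisfies the hypothesis of Lemma \ref{lem:completion}, and we conclude by Lemma \ref{lem:tame}.

Suppose instead that $X$ is Adams, and write $\cA=\colim V_i$. Each $F(V_i)$ is dualizable, hence perfect. Its fibers at closed points lie in degree zero, so it is finitely generated and projective. Therefore $F(\cA)$ is flat. Its fibers at closed points are nonzero, so it is faithfully flat, and Lemma \ref{lem:tame} applies again.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}
A faithfully flat algebra recovers the unit as a limit, and $F$ need not preserve limits. A surjection onto the unit is better behaved, since it leads to a statement about colimits. We start from this observation and then dualize it.

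\begin{lemma}\label{lem:epi}
Let $F\colon\QCoh(X)\to\Mod_R$ be a tensor functor with $R\neq0$. Let $N$ be a connective sheaf, and let $e\colon N\to\cO_X$ be surjective on $\pi_0$. Then $F(e)$ is not null.
\end{lemma}
\begin{proof}
The cofiber $Q$ of $e$ is $1$-connective. Tensoring repeatedly with $\cO_X\to Q$ gives a sequence
\[
\cO_X\longrightarrow Q\longrightarrow Q^{\otimes2}\longrightarrow\cdots.
\]
Its colimit pulls back to an $A$-module that is $n$-connective for every $n$. So the colimit is zero.

If $F(e)$ were null, the map $R\to F(Q)$ would have a retraction $\rho$. The maps $\rho^{\otimes n}$ would then exhibit $R$ as a retract of $\colim_nF(Q)^{\otimes n}\simeq F(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that $F(\cA)=0$.

In case (a) of Definition \ref{def:admissible}, we first reduce to a classical stack. The sheaf $\cO_X$ has a finite filtration whose graded pieces are modules over $\pi_0\cO_X$. So $R_0\coloneqq F(\pi_0\cO_X)$ is nonzero. Let $X_0$ be the classical truncation of $X$. Then $F$ induces a tensor functor
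\[
\QCoh(X_0)=\Mod_{\pi_0\cO_X}(\QCoh(X))\longrightarrow\Mod_{R_0},
\]
which annihilates $\cA\otimes\pi_0\cO_X=\pi_0\cA$. We may therefore replace $X$ by $X_0$ and $R$ by $R_0$.

In both cases, the unit $\cO_X\to\cA$ is now a filtered colimit of maps $\iota_i\colon\cO_X\to M_i$. In case (b) the $M_i$ are vector bundles. In case (a) they are finitely presented sheaves, and the unit lifts to them because $H^0(X,-)$ commutes with filtered colimits of discrete sheaves.

Since $\colim_iF(M_i)=0$, the element $1\in\pi_0R$ maps to zero in some $\pi_0F(M_i)$. Fix such an $i$ and write $\iota\colon\cO_X\to M$ for $\iota_i$. Then $F(\iota)$ is null.

Let $N$ be the dual of $M$. In case (b) this is the dual vector bundle. In case (a) it is the underived sheaf $\mathcal Hom(M,\cO_X)$, which is quasi-coherent and commutes with flat pullback because $M$ is finitely presented. Consider the composite
\[
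e\colon N\xrightarrow{\ 1\otimes\iota\ }N\otimes M\xrightarrow{\ \mathrm{ev}\ }\cO_X .
\]
The map $F(e)$ is null, since $F(\iota)$ is. On the other hand, the diagonal $U\to U\times_XU$ gives a map $p^*M\to p^*\cA\to A$, which is a retraction of $p^*\iota$. This retraction is an element of $\pi_0p^*N$ that $e$ sends to $1$. So $e$ is surjective on $\pi_0$, contradicting Lemma \ref{lem:epi}.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:criterion} and examples}

\begin{corollary}\label{cor:spectral}
Let $X$ be an admissible spectral stack. If no field-valued point of $X$ has a nontrivial cocharacter, then \eqref{eq:tannaka} is an equivalence for every locally noetherian $Y$, and for every $Y$ if $X$ is Adams. Otherwise, \eqref{eq:tannaka} fails to be an equivalence when $Y$ is the spectrum of a suitable field.
\end{corollary}
\begin{proof}
Tameness can be checked on a flat cover of $Y$ by affine schemes, or on all affine schemes mapping to $Y$. So the first statement follows from Theorem \ref{thm:criterion} and Fact \ref{fact:lurie}. The second is Example \ref{ex:shear}.
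\end{proof}

\begin{exmp}
The first case applies to every classical quasi-compact algebraic stack with affine diagonal whose stabilizers are extensions of finite group schemes by unipotent groups. There is no restriction on the characteristic, and the stabilizers need not be tame or reduced.
\end{exmp}

\section{Tannaka duality for derived stacks}\label{sec:derived}

\subsection{Positive and mixed characteristic}
Let $X$ be a derived stack, and let $\DAlg(X)$ be the category of $\LSym$-algebras in $\QCoh(X)$. A \emph{$\Theta$-functor} $F\colon\QCoh(X)\to\Mod_R$ is a morphism of $\Theta$-categories over $\ZZ$ in the sense of \cite{NT}. We use only the following part of this structure. The functor $F$ is a tensor functor, and the functor it induces on commutative algebras lifts to a colimit-preserving functor $\DAlg(X)\to\DAlg_R$ under $\DAlg_\ZZ$.

Pullback functors are $\Theta$-functors. Over $\mathbb Q$ the monad $\LSym$ is the free $\mathbb E_\infty$-algebra monad, so there the notion reduces to that of a tensor functor.

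\begin{lemma}\label{lem:nilpotent}
Let $B$ be a derived $\FF_p$-algebra. Then $h^p=0$ for every $h\in\pi_nB$ with $n>0$.
\end{lemma}
\begin{proof}
The class $h$ is the image of the generator under a map $\LSym_{\FF_p}(\FF_p[n])\to B$. The source is connective, so we may assume that $B$ is a simplicial commutative $\FF_p$-algebra. In the homotopy ring of a simplicial commutative ring, classes of odd degree square to zero, and classes of positive even degree have divided powers \cite{Car}. In the latter case $h^p=p!\,\gamma_p(h)=0$.
\end{proof}

\begin{theorem}\label{thm:derived}
Let $X$ be an admissible derived stack and let $R$ be an animated ring. Assume that $R$ is noetherian or that $X$ is Adams. Assume also one of the following.
\begin{enumerate}
\item Every maximal ideal of $\pi_0R$ has positive residue characteristic.
\item No point of $X$ with values in a field of characteristic zero has a nontrivial cocharacter.
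\end{enumerate}
Then every $\Theta$-functor $F\colon\QCoh(X)\to\Mod_R$ is tame. There is a morphism of derived stacks $f\colon\Spec R\to X$, natural in $R$ and $F$, such that $F\simeq f^*$ as tensor functors.

If (2) fails, there are a field $K$ of characteristic zero and a $\Theta$-functor $\QCoh(X)\to\Mod_K$ that does not preserve connective objects.
\end{theorem}
\begin{proof}
Let $\mathfrak m$ be a maximal ideal of $\pi_0R$. If $\kappa(\mathfrak m)$ has characteristic $p>0$, then $F(\cA)\otimes_R\kappa(\mathfrak m)$ is a derived $\FF_p$-algebra. By Lemma \ref{lem:nilpotent} it satisfies condition (5) of Theorem \ref{thm:field}, so $\lambda_{\mathfrak m}$ is trivial. If $\kappa(\mathfrak m)$ has characteristic zero, then we are in case (2), and $\lambda_{\mathfrak m}$ is trivial by hypothesis. Hence $F$ is tame by Theorem \ref{thm:criterion}.

The morphism $f$ comes from Lurie's descent argument \cite{DAG8}; compare \cite{MS}. Since $F$ is tame, $B=F(\cA)$ is a faithfully flat animated $R$-algebra. The map \eqref{eq:cosimplicial} is obtained by applying $F$ to the counits $A^n\otimes_\ZZ\cO_X\to\cA^{\otimes(n+1)}$, which are maps in $\DAlg(X)$. It is therefore a map of cosimplicial animated rings. Its target is the \v Cech conerve of $R\to B$, so it descends to a morphism $f\colon\Spec R\to X$. The equivalences \eqref{eq:basechange}, taken in every cosimplicial degree, descend to an equivalence $F\simeq f^*$.

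For the last statement, let $(x,\mu)$ be a graded point over a field of characteristic zero with $\mu$ nontrivial. Then $F_{x,\mu}$ is a composite of $\Theta$-functors, and Example \ref{ex:shear} applies.
\end{proof}

\begin{exmp}
Shearing is defined over $\ZZ$ as a tensor functor $\QCoh(\BGm)\to\Mod_\ZZ$. By Theorem \ref{thm:derived} it is not a $\Theta$-functor, and this can be seen directly. For a line bundle $L$, the map $L^{\otimes n}\to\LSym^nL$ is an equivalence. For the image $\ZZ[2]$ of the tautological bundle, it is multiplication by $n!$ on $\ZZ[2n]$.
\end{exmp}

\subsection{Classification in characteristic zero}
In this subsection, $K$ is an algebraically closed field of characteristic zero. We shall use two further results from the literature.

\begin{fact}[{\cite[Theorem 1.1]{AHR}}]\label{fact:slice}
Let $X$ be a classical algebraic stack of finite type over $K$ with affine diagonal. Let $x\in X(K)$, and let $T\subseteq\Aut(x)$ be a torus. Then there are a smooth affine morphism $[\Spec A'/T]\to X$ and a $T$-fixed $K$-point $w$ of $\Spec A'$ over $x$, at which the induced map of stabilizers is the inclusion of $T$.
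\end{fact}

\begin{fact}[\cite{Mat}]\label{fact:residue}
Let $D$ be a rational $\mathbb E_\infty$-ring with a unit in degree $2$, such that $\pi_0D$ is noetherian and $\pi_1D$ is finitely generated over it. Let $\mathfrak p$ be a prime of $\pi_0D$. Then there is an even periodic $\mathbb E_\infty$-algebra over $D$ whose $\pi_0$ is the residue field of $\mathfrak p$, and it is unique up to equivalence of $D$-algebras.
\end{fact}

We first deduce a non-periodic form of this uniqueness.

\begin{lemma}\label{lem:augmentation}
Let $D$ be a finitely generated, evenly graded commutative $K$-algebra, regarded as a dg algebra with zero differential. Let $\varepsilon\colon D\to K$ be a map of $\mathbb E_\infty$-algebras over $K$, and let $\varepsilon'\colon D\to K$ be the strict map $\pi_*\varepsilon$. Then $\varepsilon\simeq\varepsilon'$.
\end{lemma}
\begin{proof}
Form $E\coloneqq K\otimes_DK$, using $\varepsilon$ on one side and $\varepsilon'$ on the other. A homotopy $\varepsilon\simeq\varepsilon'$ is the same as a map of $K$-algebras $E\to K$. The bar construction gives a convergent multiplicative spectral sequence
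\[
\Tor^{D}_{*,*}(K,K)\Longrightarrow\pi_*E .
\]
Its initial term is a commutative Hopf algebra, connected for the Tor degree. In characteristic zero, such an algebra is free graded-commutative.

Put $K'\coloneqq K[\beta^{\pm1}]$ with $|\beta|=2$. The maps $\varepsilon$ and $\varepsilon'$ define two structures of $(D\otimes_KK')$-algebra on $K'$. They are equivalent by Fact \ref{fact:residue}. After tensoring with $K'$, our spectral sequence is therefore isomorphic to the one formed with $\varepsilon'$ on both sides. That one degenerates, since $D$ has zero differential and $\varepsilon'$ is strict. So ours degenerates too.

Thus $\pi_*E$ has a filtration whose associated graded algebra is free. Lifting homogeneous generators shows that $\pi_*E$ is free. Hence $E$ is a free $\mathbb E_\infty$-algebra over $K$, and it has a map to $K$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $E$ be an $\mathbb E_\infty$-algebra over $K$ such that $H=\pi_*E$ is evenly graded and smooth over $K$. Then every map of graded $K$-algebras $H\to K$ is induced by a map $E\to K$.
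\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the kernel, and choose homogeneous elements $t_1,\dots,t_r\in\mathfrak n$ giving a basis of $\mathfrak n/\mathfrak n^2$. They define a map to $E$ from the free algebra $P=K[t_1,\dots,t_r]$.

The ideal $\mathfrak n$ is an isolated reduced point of $\Spec H/(t)$. The corresponding idempotent has degree zero, and we lift it to $h\in H_0$. Then $H[h^{-1}]/(t)=K$, and $t$ is a regular sequence at $\mathfrak n$. Hence $E[h^{-1}]\otimes_PK\simeq K$, which gives the required map.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $X$ be a classical algebraic stack of finite type over $K$ with affine diagonal. Then $(x,\mu)\mapsto F_{x,\mu}$ is a bijection from isomorphism classes of graded $K$-points of $X$ to equivalence classes of $K$-linear tensor functors $\QCoh(X)\to\Mod_K$.
\end{theorem}
\begin{proof}
Injectivity follows from Example \ref{ex:shear}. Let $F$ be a $K$-linear tensor functor. The algebra $\pi_*F(\cA)$ is evenly graded, so $\xi_F=(x,2\mu)$ for a unique $\mu$. We must show that $F\simeq F_{x,\mu}$. If $\mu$ is trivial, this is Theorem \ref{thm:field}.

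Otherwise, identify the image $T$ of $\mu$ with $\Gm$, so that $\mu$ becomes the $d$-th power map for some $d\geqslant1$. Choose $g\colon W=[\Spec A'/T]\to X$ and $w$ as in Fact \ref{fact:slice}. The algebra $\cW\coloneqq g_*\cO_W$ is flat, and $\QCoh(W)=\Mod_{\cW}(\QCoh(X))$.

\emph{Step 1: lifting $F$ to $W$.} By Theorem \ref{thm:field}, $\pi_*F(\cW)$ is the ring of functions on $W\times_X\Spec K$, graded by $2\mu$. It is smooth and evenly graded. The point $w$ lifts $\xi_F$ to $W$, and so gives a graded map $\pi_*F(\cW)\to K$. By Lemma \ref{lem:lift}, this comes from a map $F(\cW)\to K$. We obtain a tensor functor
\[
F_W\colon\QCoh(W)\longrightarrow\Mod_K,\qquad M\mapsto F(g_*M)\otimes_{F(\cW)}K,
\]
with $F_W\circ g^*\simeq F$.

Let $M$ be a flat sheaf on $W$. Then $g_*M$ is flat on $X$, and Theorem \ref{thm:field} shows that $\pi_*F(g_*M)$ is flat over $\pi_*F(\cW)$. So $\pi_*F_W(M)$ is naturally the fiber of $M$ at $w$, with its $T$-weight $n$ part in degree $2dn$.

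\emph{Step 2: restricting to $\mathbf BT$.} Let $q\colon W\to\mathbf BT$ be the projection. A $K$-linear tensor functor $\QCoh(\mathbf BT)\to\Mod_K$ is the same as a symmetric monoidal functor from $\ZZ$ to the Picard groupoid of graded lines. Up to equivalence, it is determined by the degree of the image of $1$. By Step 1, $F_W\circ q^*$ is therefore the functor $\sh_d$ that places weight $n$ in degree $2dn$.

\emph{Step 3: comparing the two extensions.} Since $q$ is affine, extensions of $\sh_d$ to $\QCoh(W)$ correspond to maps of $\mathbb E_\infty$-algebras $\sh_d(A')\to K$. Here $\sh_d(A')$ is a finitely generated, evenly graded algebra with zero differential. The extension $F_{w,\mu}$ corresponds to the strict evaluation at $w$. The extension $F_W$ corresponds to $F_W(q^*q_*\cO_W\to\cO_W)$, which induces evaluation at $w$ on homotopy groups by Step 1. Lemma \ref{lem:augmentation} gives $F_W\simeq F_{w,\mu}$. Composing with $g^*$ gives $F\simeq F_{x,\mu}$.
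\end{proof}

\subsection{Consequences of Theorems \ref{thm:derived} and \ref{thm:classification}}
We end with two applications. The first says that, in arithmetic situations, derived symmetric powers determine the $t$-structure.

\begin{corollary}
Let $X$ and $Y$ be admissible derived stacks. Assume that each has a noetherian atlas which is an $\FF_p$-algebra, or whose $\pi_0$ is of finite type over $\ZZ$. Then every equivalence of $\Theta$-categories $\QCoh(X)\simeq\QCoh(Y)$ is $t$-exact.
\end{corollary}
\begin{proof}
Compose the equivalence with pullback to the atlas of $Y$, and apply Theorem \ref{thm:derived}. It follows that the equivalence preserves connective objects. So does its inverse, by symmetry.
\end{proof}

Over a field of characteristic zero this fails already for $X=Y=\BGm$, by shearing. For classifying stacks, Theorem \ref{thm:classification} takes the following form.

\begin{corollary}
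Let $G$ be a linear algebraic group over an algebraically closed field $K$ of characteristic zero. Equivalence classes of $K$-linear tensor functors $\QCoh(\mathbf BG)\to\Mod_K$ correspond bijectively to conjugacy classes of cocharacters of $G$. In particular, the forgetful functor is the only one if and only if the identity component of $G$ is unipotent.
\end{corollary}
\begin{proof}
Isomorphism classes of graded $K$-points of $\mathbf BG$ are conjugacy classes of cocharacters. A connected linear algebraic group is unipotent if and only if it contains no nontrivial torus.
\end{proof}

\end{document}
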